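\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\title{Optimal timing of resources in seasonally changing environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\spr}{r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
We ask how resources should be distributed over the seasons to minimise the persistence threshold of the periodic-parabolic logistic equation. Bogosel, Mazari-Fouquer and Nadin conjectured that optimal environments are symmetric decreasing in time. We disprove this for both of their optimisation problems. In every dimension $d\geq2$ the optimal favourable region can alternate between two shapes, neither of which contains the other. In dimension one the optimal schedule for a symmetric decreasing resource profile can have arbitrarily many separate seasons. We also prove a corrected form of the conjecture for such profiles: rearrangement in time increases the trace of the period map, and it is optimal for the eigenvalue up to an error that is exponentially small in the period and independent of the environment.
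\end{abstract}

\section{Introduction}
We consider the periodic-parabolic logistic equation
\begin{equation}\label{eq:logistic}
\begin{aligned}
\partial_tu-\Delta u&=\mu u+m(x,t)u-u^2&&\text{in }M\times(0,T),\\
u(\cdot,0)&=u(\cdot,T)&&\text{in }M.
\end{aligned}
\end{equation}
The habitat $M$ is a flat torus, or an interval with Neumann boundary conditions. The period $T$ is the length of the year, and the bounded $T$-periodic function $m$ describes the resources at place $x$ in season $t$. Let $\lambda(m)$ be the principal eigenvalue of
\begin{equation}\label{eq:evp}
\partial_tu-\Delta u-m(x,t)u=\lambda u,\qquad u(\cdot,0)=u(\cdot,T).
\end{equation}
Then \eqref{eq:logistic} has a positive solution if and only if $\mu>\lambda(m)$. This goes back to Hess \cite{hess}; see \cite{nadin10} for the torus. Daners and Zeaiter \cite[Theorem~1.1]{DZ} prove it for rough coefficients and domains, and write $\mu_1(-m)$ for $\lambda(m)$. They also treat refuges that move with the seasons, through the potentials $m=-\gamma b(x,t)$ with $\gamma$ large.

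It is then natural to ask which environment makes the threshold smallest. Without seasons it is best to gather the resources in one place \cite{CC,BHR}. On the circle, Nadin \cite[Theorem~3.9]{nadin09} showed that also with seasons $\lambda(m)$ does not increase under symmetric decreasing rearrangement in $x$. Bogosel, Mazari-Fouquer and Nadin \cite{BMN} asked whether resources should likewise be gathered in one season. On a torus they consider the problems
\begin{equation}\label{eq:P1}\tag{P1}
\min\Bigl\{\lambda(m)\colon-\kappa\leq m\leq1,\ \frac1{T|M|}\int_0^T\!\!\int_Mm\,dx\,dt=m_0\Bigr\}
\end{equation}
and, for a fixed profile $V=V(x)$,
\begin{equation}\label{eq:P2}\tag{P2}
\min\bigl\{\lambda(cV)\colon c=c(t)\text{ is a rearrangement of }\bar c\bigr\}.
\end{equation}
They pose \eqref{eq:P2} on the closed convex hull of this class, and observe that minimisers exist and are rearrangements of $\bar c$.

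Write $m^\#$ and $c^\#$ for the symmetric decreasing rearrangements in time. In \cite{BMN} it is shown that minimisers of \eqref{eq:P1} are symmetric in time, that $\lambda(c^\#V)\leq\lambda(cV)$ for concave quadratic $V$ on $\mathbb R^d$ and $c\geq0$, and that $c^\#$ is optimal in two scaling limits. The authors conjecture that minimisers are always symmetric decreasing in time, up to a shift, and that passing from $c$ to $c^\#$ is always beneficial. The monotonicity of $\lambda$ in the frequency \cite{LLPZ} points the same way. We show that the conjecture fails for both problems.

\begin{theorem}\label{thm:shape}
Let $d\geq2$. There are a rectangular flat torus $M$ of dimension $d$ and $\kappa_0>0$ with the following property. For every $\kappa\geq\kappa_0$ there are $m_0\in(-\kappa,1)$ and $T_0>0$ such that, if $T\geq T_0$ and $m$ is any minimiser of \eqref{eq:P1}, then
\[
m(\cdot,t_1)\not\leq m(\cdot,t_2)\quad\text{and}\quad m(\cdot,t_2)\not\leq m(\cdot,t_1)
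\]
for all $t_1$ and $t_2$ in two sets of positive measure. In particular $\lambda(m)<\lambda(m^\#)$.
\end{theorem}

For \eqref{eq:P2} we work on the circle $\mathbb T=\mathbb R/2\mathbb Z$ with $V$ even. This is the same as working on $(0,1)$ with Neumann boundary conditions. The conjecture fails even for a profile with a single peak and a non-negative intensity.

\begin{theorem}\label{thm:seasons}
Let $T>0$ and $n\geq2$. There are a smooth even function $V$ on $\mathbb T$, strictly decreasing on $[0,1]$, and a function $\bar c\geq0$ taking three values, with the following property. If $c$ is a minimiser of \eqref{eq:P2}, then $\{c>0\}$ is not, up to a null set, a union of fewer than $n$ arcs of $\mathbb R/T\mathbb Z$. In particular $\lambda(cV)<\lambda(c^\#V)$.
\end{theorem}

For such profiles the conjecture is nevertheless close to true. Let $U_m(T,0)$ be the period map of $\partial_tu=\Delta u+mu$ on $(0,1)$ with Neumann boundary conditions.

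\begin{theorem}\label{thm:positive}
Let $V\in L^\infty(0,1)$ be non-increasing and let $c\in L^\infty(\mathbb R)$ be $T$-periodic. Then
\begin{equation}\label{eq:trace}
\tr U_{cV}(T,0)\leq\tr U_{c^\#V}(T,0).
\end{equation}
If in addition $c\geq0$ and $T\geq1$, then
\begin{equation}\label{eq:almost}
\lambda(c^\#V)\leq\lambda(cV)+\frac3Te^{-\pi^2T/4}.
\end{equation}
\end{theorem}

By Theorem~\ref{thm:seasons} the error term cannot be dropped for any $T$. For non-monotone $V$, Proposition~\ref{prop:two-level} gives a schedule with only two values that beats its rearrangement by an amount of order $1/T$. Combined with \cite[Theorem~1.1]{DZ}, the last two theorems give the following.

\begin{corollary}
Consider \eqref{eq:logistic} on $(0,1)$ with $m=cV$, where $V$ is non-increasing and $c\geq0$. If $T\geq1$ and there is a positive solution for $(c,\mu)$, then there is one for $(c^\#,\mu+3T^{-1}e^{-\pi^2T/4})$. For every $T>0$ there are $V$, $c$ and $\mu$ such that there is a positive solution for $(c,\mu)$ but none for $(c^\#,\mu)$.
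\end{corollary}

The proof of Theorem~\ref{thm:positive} uses Ginibre's duplication of variables \cite{ginibre}, the Karlin--McGregor determinant \cite{KM} and polarisation on the circle \cite{BT}. The correlation inequality behind it is of the kind studied in \cite{KR}. The proof of Theorem~\ref{thm:seasons} uses Kingman's convexity of the logarithm of the spectral radius \cite{kingman}. Theorem~\ref{thm:shape} rests on a discontinuous change of shape in a stationary problem on a cylinder; for the bifurcation of extremal domains from straight bands see \cite{SS}.

\section{Precise assumptions and basic estimates}
For real-valued $m\in L^\infty(M\times\mathbb R)$ let $U_m(t,s)$ be the evolution system on $L^2(M)$ associated with $\partial_tu=\Delta u+mu$. We use the following standard facts; see \cite[Sections~3 and~4]{DZ} and \cite{hess,nadin09}.

For $t>s$ the operator $U_m(t,s)$ has a continuous, strictly positive kernel $k_m$ on $\overline M\times\overline M$. It is given by the Feynman--Kac formula with the weight $\exp\int_s^tm(X_\tau,\tau)\,d\tau$, where $X$ is Brownian motion on $M$ with generator $\Delta$, reflected at the end points if $M$ is an interval. In particular
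\begin{equation}\label{eq:kernel-comparison}
k_{m'}\leq k_m\exp\int_s^t\|m(\cdot,\tau)-m'(\cdot,\tau)\|_\infty\,d\tau.
\end{equation}
By the trace of such an operator we mean the integral of its kernel over the diagonal.

If $m$ is $T$-periodic, the spectral radius of $U=U_m(T,0)$ is an algebraically simple, strictly dominant eigenvalue. Its eigenfunction lies between two positive constants, and
\begin{equation}\label{eq:growth}
-T\lambda(m)=\log\spr(U)=\lim_{N\to\infty}\frac1N\log\langle1,U^N1\rangle.
\end{equation}
Neither $\spr(U)$ nor $\tr U$ changes if $m$ is shifted in time. Taking adjoints reverses time. Hence
\begin{equation}\label{eq:symmetric}
U_m(T,0)=U_m(T/2,0)^*U_m(T/2,0)\qquad\text{if }m(x,T-t)=m(x,t).
\end{equation}

The rearrangement $c^\#$ is the $T$-periodic function that is equimeasurable with $c$ on $(0,T)$, symmetric about $T/2$ and non-increasing on $[T/2,T]$. We obtain $m^\#$ by rearranging $m(x,\cdot)$ for each $x$. Any two time slices of $m^\#$ are ordered.

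For $q\in L^\infty(M)$ let $\lambda_0(q)$ be the lowest eigenvalue of $-\Delta-q$.

\begin{lemma}\label{lem:long-period}
\begin{enumerate}[\upshape(i)]
\item We have $\lambda(m)\geq\frac1T\int_0^T\lambda_0(m(\cdot,t))\,dt$.
\item Suppose that $m=q_1$ for $0<t<\theta T$ and $m=q_2$ for $\theta T<t<T$. If $\phi_j$ is the normalised positive ground state of $-\Delta-q_j$, then
\[
\lambda(m)\leq\theta\lambda_0(q_1)+(1-\theta)\lambda_0(q_2)-\frac2T\log\langle\phi_1,\phi_2\rangle.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Every solution satisfies $\frac d{dt}\|u\|_2^2\leq-2\lambda_0(m(\cdot,t))\|u\|_2^2$, which gives (i). For (ii) shift time so that $t=0$ is the middle of the first season. By \eqref{eq:symmetric} the spectral radius equals $\|U_m(T/2,0)\|^2$. This is at least $\langle\phi_2,U_m(T/2,0)\phi_1\rangle^2$.
\end{proof}

\section{A correlation inequality for evolution systems}
In this section and the next two we take $M=(0,1)$. We fix $\tau>0$ and set $D:=\{(x,y)\colon0<x<y<1\}$.

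\begin{proposition}\label{prop:correlation}
Let $m_1,\dots,m_4$ be bounded, with $m_1+m_2=m_3+m_4$. Set $f:=m_1-m_2$ and $g:=m_3-m_4$, and suppose that
\begin{equation}\label{eq:increments}
|f(x,t)-f(y,t)|\leq g(x,t)-g(y,t)
\end{equation}
for almost all $(x,y,t)\in D\times(0,\tau)$. Let $k_j$ be the kernel of $U_j:=U_{m_j}(\tau,0)$. Then
\[
k_1k_2\leq k_3k_4\quad\text{on }[0,1]^2\qquad\text{and}\qquad\tr U_1\tr U_2\leq\tr U_3\tr U_4.
\]
\end{proposition}
\begin{proof}
The operator $W:=U_1\otimes U_2$ is the evolution operator on the square $(0,1)^2$ with Neumann boundary conditions and potential $m_1(x,t)+m_2(y,t)=p+q$. Here
\[
p:=\tfrac12(m_1+m_2)(x,t)+\tfrac12(m_1+m_2)(y,t),\qquad q:=\tfrac12\bigl(f(x,t)-f(y,t)\bigr).
\]
For $z=(x,y)$ write $\check z=(y,x)$. Then $p$ is even and $q$ is odd under $z\mapsto\check z$. We identify $L^2((0,1)^2)$ with $L^2(D)\oplus L^2(D)$ through the isometry
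\[
w\mapsto2^{-1/2}\bigl(w(z)+w(\check z),\,w(z)-w(\check z)\bigr).
\]
Then $\Delta+p$ acts diagonally. On the line $x=y$ the first component has a Neumann condition and the second a Dirichlet condition. Both components therefore evolve by positive operators. Multiplication by $q$ becomes multiplication by $\left(\begin{smallmatrix}0&q\\q&0\end{smallmatrix}\right)$.

Expand $W$ in powers of $q$ by iterating the variation-of-constants formula. Each term of each matrix entry $W_{ij}$ is an integral of a product of positive operators and factors $q$. The operator $W':=U_3\otimes U_4$ has the same expansion with the same $p$, and with $q$ replaced by a function $q'$. By \eqref{eq:increments} we have $|q|\leq q'$ on $D$. Hence the kernels satisfy $|W_{ij}|\leq W'_{ij}$ almost everywhere, and by continuity on all of $\overline D\times\overline D$.

If $K(z,z'):=k_1(x,x')k_2(y,y')$, then
\begin{align*}
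W_{11}(z,z')&=\tfrac12\bigl(K(z,z')+K(\check z,z')+K(z,\check z')+K(\check z,\check z')\bigr),\\
W_{22}(z,z')&=\tfrac12\bigl(K(z,z')-K(\check z,z')-K(z,\check z')+K(\check z,\check z')\bigr).
\end{align*}
At $z=(x,x)$ and $z'=(x',x')$ we get $W_{11}=2k_1(x,x')k_2(x,x')$, which proves the first claim. The second follows from $\int_D(W_{11}+W_{22})(z,z)\,dz=\tr U_1\tr U_2$.
\end{proof}

We next compare the trace with the trace of the square. Let
\[
\vartheta(\tau):=\sum_{j=0}^\infty e^{-(j+1/2)^2\pi^2\tau}.
\]

\begin{lemma}\label{lem:square}
Let $U:=U_m(\tau,0)$. Then $\tr U^2\leq(\tr U)^2$. If $m$ is non-increasing in $x$, then also $\tr U^2\geq(1-2\vartheta(\tau))(\tr U)^2$.
\end{lemma}
\begin{proof}
Take $m_1=m_2=m$ in the previous proof, so that $q=0$. Then
\[
W_{22}(z,z')=k_m(x,x')k_m(y,y')-k_m(x,y')k_m(y,x')
\]
is the kernel of the problem on $D$ with a Dirichlet condition on $x=y$. It is non-negative, and
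\begin{equation}\label{eq:determinant}
(\tr U)^2-\tr U^2=2\int_DW_{22}(z,z)\,dz.
\end{equation}
This proves the first claim.

Let $U_m^0$ be the evolution operator with a Dirichlet condition at $0$ and a Neumann condition at $1$, and let $k_m^0$ be its kernel. A path that stays in $\{x<y\}$ never meets $\{y=0\}$. So $W_{22}(z,z)\leq k_m(x,x)k_m^0(y,y)$, and \eqref{eq:determinant} is at most $2\tr U\tr U_m^0$.

Now let $m$ be non-increasing in $x$, and let $w:=-N1_{(0,\varepsilon)}$, which is non-decreasing. Proposition~\ref{prop:correlation} applies to $(m_1,m_2,m_3,m_4)=(m+w,0,m,w)$ and gives
\[
\tr U_{m+w}\tr U_0\leq\tr U_m\tr U_w.
\]
Let $N\to\infty$ and then $\varepsilon\to0$. The Feynman--Kac weight of $w$ converges boundedly to the indicator function of the paths that avoid $0$. Hence $\tr U_m^0\tr U_0\leq\tr U_m\tr U_0^0$. Since $\tr U_0\geq1$ and $\tr U_0^0=\vartheta(\tau)$, we get $\tr U_m^0\leq\vartheta(\tau)\tr U$.
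\end{proof}

\section{Rearrangement of the seasons}
\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Set $Z(c):=\tr U_{cV}(T,0)$. We first show that polarisation increases $Z$. For $0<t<T/2$ let $c_1(t):=c(t)$, $c_2(t):=c(T-t)$, $c_3:=\max\{c_1,c_2\}$ and $c_4:=\min\{c_1,c_2\}$. Let $k_j$ be the kernel of $U_{c_jV}(T/2,0)$. Since $U_{cV}(T,T/2)=U_{c_2V}(T/2,0)^*$, we have $Z(c)=\iint k_1k_2$. As $V$ is non-increasing, the potentials $c_jV$ satisfy \eqref{eq:increments}. So $Z(c)\leq\iint k_3k_4$.

The right hand side is the value of $Z$ at the schedule that carries the larger of $c(t)$ and $c(T-t)$ on the first half period and the smaller on the second. By shift invariance the same holds for every reflection of the circle $\mathbb R/T\mathbb Z$, and for either of the two half circles it determines.

Suppose now that $c$ is constant on each of $N$ equal arcs. Shift the partition so that one midpoint has distance $T/(4N)$ from $T/2$. The midpoints $t_j$ then have distinct distances from $T/2$. Any two arcs are exchanged by a reflection that permutes the arcs and whose axis avoids $T/2$. If the values $c(t_j)$ are not non-increasing in $\dist(t_j,T/2)$, then polarisation towards $T/2$ in one of these reflections strictly lowers $\sum_jc(t_j)\dist(t_j,T/2)$.

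After finitely many steps we reach the sorted arrangement $c^\flat$, and $Z(c)\leq Z(c^\flat)$. Every proper non-empty superlevel set of $c^\flat$ is an arc whose centre lies within $T/N$ of $T/2$. Hence $\|c^\flat-c^\#\|_1\leq4T\|c\|_\infty/N$. By \eqref{eq:kernel-comparison} the function $\log Z$ is Lipschitz on $L^1(0,T)$, and rearrangement is a contraction on $L^1(0,T)$. Approximating a general $c$ by its averages over $N$ equal arcs, we obtain \eqref{eq:trace}.

To prove \eqref{eq:almost} let $U:=U_{cV}(T,0)$ and $U^\#:=U_{c^\#V}(T,0)$. Applying the first part of Lemma~\ref{lem:square} with $\tau=T,2T,4T,\dots$ gives $\tr U^N\leq(\tr U)^N$ for $N=2^j$. The kernel of $U$ is bounded below, so $\tr U^N\geq C^{-1}\langle1,U^{N-1}1\rangle$. Now \eqref{eq:growth} shows that $\spr(U)\leq\tr U$.

By \eqref{eq:symmetric} the operator $U^\#$ is self-adjoint and positive semi-definite. Hence $\tr(U^\#)^2\leq\spr(U^\#)\tr U^\#$. As $c^\#\geq0$, the second part of Lemma~\ref{lem:square} applies, and together with \eqref{eq:trace} it gives
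\[
\spr(U^\#)\geq(1-2\vartheta(T))\tr U^\#\geq(1-2\vartheta(T))\spr(U).
\]
For $T\geq1$ we have $\vartheta(T)\leq1.01e^{-\pi^2T/4}<0.09$. Therefore $-\log(1-2\vartheta(T))\leq3e^{-\pi^2T/4}$, and \eqref{eq:almost} follows.
\end{proof}

\begin{remark}
Let $V\in L^\infty(\mathbb T)$ be arbitrary and let $V^*$ be its symmetric decreasing rearrangement. Nadin's inequality gives $\lambda(cV^*)\leq\lambda(cV)$ for $c\geq0$. So for $T\geq1$ the potential $c^\#V^*$ is optimal, up to the error in \eqref{eq:almost}, among all rearrangements of $c$ in time and of $V$ in space.
\end{remark}

\section{Optimal schedules with many seasons}
The schedule in Theorem~\ref{thm:seasons} consists of one short intense pulse and a long weak season. We choose $V$ so that the pulse acts mainly through a spike at $x=0$, while the weak season acts mainly through a broad part of $V$. The effect of the pulse reaches the edges of the broad part with a delay. During that delay the pulses of the other years decide where the weak season does most good.

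Let $P_t$ be the Neumann heat semigroup on $(0,1)$, and let
\[
p_t(x):=1+2\sum_{j=1}^\infty e^{-j^2\pi^2t}\cos(j\pi x)
\]
be its kernel with pole at $0$. For bounded $W$ and $0<t<T$ define
\[
\Psi_W(t):=\sum_{j\in\mathbb Z}\int_0^1W(x)\bigl(p_{|t-jT|}(x)-1\bigr)\,dx.
\]
We say that a function $\psi$ \emph{alternates} at the points $t_1>\dots>t_{2n}$ if
\[
\max_{i\text{ odd}}\psi(t_i)<\min_{i\text{ even}}\psi(t_i).
\]

\begin{lemma}\label{lem:alternate}
There are a non-negative, non-increasing step function $W$ and points $T/2>t_1>\dots>t_{2n}>0$ at which $\Psi_W$ alternates.
\end{lemma}
\begin{proof}
For $W=1_{(0,\xi)}$ set $G_\xi(t):=\Psi_W(t)-\Psi_W(0+)$. Then
\[
G_\xi(t)=-\int_\xi^1p_t\,dx+R_\xi(t)-R_\xi(0),\qquad R_\xi(t):=\sum_{j=1}^\infty\int_0^\xi(p_{jT+t}+p_{jT-t}-2)\,dx.
\]
The first term lies in $[-1,0]$. It tends to $-1$ as $\xi\to0$ for fixed $t$, and it is $o(t^2)$ as $t\to0$ for fixed $\xi$. The function $R_\xi$ is smooth and even on $(-T,T)$, and it is $O(\xi)$ uniformly on $[0,T/2]$. The sum $\sum_{j\geq1}\partial_t^2p_{jT}(x)$ is continuous in $x$ and positive at $x=0$. Hence $R_\xi''(0)>0$ for all $\xi\leq\xi_0$, say. For these $\xi$ we therefore know that
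\begin{enumerate}[(a)]
\item $G_\xi(t)>0$ for all small $t>0$, and $G_\xi(0+)=0$;
\item $G_\xi(t)\to-1$ as $\xi\to0$, for each $t\in(0,T/2]$;
\item $|G_\xi|\leq C$ on $(0,T/2]$, with $C$ independent of $\xi$.
\end{enumerate}

We construct by induction a positive linear combination $G$ of the $G_\xi$ with $(-1)^iG(t_i)>0$ for $i\leq2k$, starting from $G=0$ and $k=0$. By (c) there is $\nu>0$ such that adding any $\nu G_\xi$ preserves the signs at $t_1,\dots,t_{2k}$. By (a) choose $t_{2k+1}>0$, smaller than $T/2$ and the previous points, with $G(t_{2k+1})<\nu/2$. By (b) choose $\xi$ with $G_\xi(t_{2k+1})<-1/2$. Then $G+\nu G_\xi$ is negative at $t_{2k+1}$. By (a) it is positive at some $t_{2k+2}<t_{2k+1}$. After $n$ steps we take for $W$ the corresponding combination of indicator functions.
\end{proof}

A unit pulse at time $0$ has the period map $P_Te^V$. For bounded $V\geq0$ let $r$ be its spectral radius and $w$ its positive eigenfunction with $\int_0^1w\,dx=1$. Set
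\[
u(t):=P_t(e^Vw),\qquad\psi_V(t):=\int_0^1Vu(t)u(T-t)\,dx\qquad(0<t<T).
\]
The adjoint $e^VP_T$ has the eigenfunction $e^Vw$. The map $k\mapsto U_{kV}(T,0)e^V$ is analytic on $L^\infty(0,T)$, so perturbation theory for a simple eigenvalue gives
\begin{equation}\label{eq:first-variation}
\log\spr\bigl(U_{kV}(T,0)e^V\bigr)=\log r+\alpha\int_0^Tk\psi_V\,dt+O(\|k\|_\infty^2),
\end{equation}
where $\alpha:=(r\langle e^Vw,w\rangle)^{-1}>0$.

\begin{lemma}\label{lem:profile}
There is a smooth even function $V>0$ on $\mathbb T$, strictly decreasing on $[0,1]$, such that $\psi_V$ alternates at $t_1,\dots,t_{2n}$.
\end{lemma}
\begin{proof}
Take $W$ from Lemma~\ref{lem:alternate}. For large $K$ let
\[
V:=\varepsilon W+K1_{(0,\sigma)},\qquad\eta:=\frac1K,\quad\sigma:=\eta e^{-K},\quad\varepsilon:=\eta e^{-K/2},
\]
and let $g:=e^V-1\geq0$. As $K\to\infty$, we have $V/\varepsilon\to W$ in $L^1(0,1)$, and $g/\eta\to\delta_0$ weakly as measures on $[0,1]$.

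Integrating the equation $rw=P_Tw+P_T(gw)$ gives $r=1+\int gw\geq1$. Since $P_T$ maps $L^1$ into $L^\infty$, we get $\|w\|_\infty\leq C(1+2\eta\|w\|_\infty)$. So $w$ stays bounded. Moreover
\[
(I-P_T)(w-1)=P_T(gw)-w\int_0^1gw\,dx,
\]
and $I-P_T$ is boundedly invertible on the continuous functions with mean zero. Hence $w-1=O(\eta)$ uniformly. The right hand side divided by $\eta$ then converges uniformly to $p_T-1$. It follows that $(w-1)/\eta\to\sum_{j\geq1}(p_{jT}-1)$ uniformly.

As $u(t)=1+P_t(w-1)+P_t(gw)$, we obtain for each $t>0$
\[
\frac{u(t)-1}\eta\to1+\sum_{j=0}^\infty(p_{t+jT}-1)\qquad\text{uniformly on }[0,1].
\]
Consequently
\[
\frac1{\varepsilon\eta}\Bigl(\psi_V(t)-\int_0^1V\,dx\Bigr)\to2\int_0^1W\,dx+\Psi_W(t)\qquad(0<t<T).
\]
So $\psi_V$ alternates at the $t_i$ if $K$ is large. Fix such a $K$.

Finally replace $V$ by $P_sV$, which is smooth, positive and strictly decreasing. As $s\to0$ it converges to $V$ boundedly and in $L^1$. The period maps therefore converge in $\mathcal L(C[0,1])$, and the numbers $\psi_{P_sV}(t_i)$ converge to $\psi_V(t_i)$. Hence a small $s$ will do.
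\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seasons}]
Take $V$ from Lemma~\ref{lem:profile}. Choose a level $\theta$ strictly between the values of $\psi_V$ at the odd points and those at the even points. Set $J_*:=\{\psi_V>\theta\}$ and $\ell:=|J_*|\in(0,T)$. By continuity there are $\beta>0$ and disjoint arcs $Q_i\ni t_i$ with $(-1)^i(\psi_V-\theta)>0$ on $Q_i$ and $\int_{Q_i}|\psi_V-\theta|\,dt\geq\beta$.

Call $J\subseteq\mathbb R/T\mathbb Z$ \emph{simple} if $|J|=\ell$ and $J$ is, up to a null set, a union of fewer than $n$ arcs. Up to a null set, a simple set either misses some $Q_i$ with $i$ even or contains some $Q_i$ with $i$ odd. Hence
\[
\int_{J_*}\psi_V\,dt-\int_J\psi_V\,dt=\int_{J\triangle J_*}|\psi_V-\theta|\,dt\geq\beta.
\]
Let $\Gamma(J):=\log\spr(U_{h1_JV}(T,0)e^V)$. By \eqref{eq:first-variation} we can fix $h>0$ so small that
\begin{equation}\label{eq:gap}
\Gamma(J)\leq\Gamma(J_*)-\tfrac12\alpha\beta h\qquad\text{for every simple set }J.
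\end{equation}

For $0<\delta<\ell$ consider the schedules
\[
c=\delta^{-1}1_I+h1_J,\qquad I\subseteq J,\quad|I|=\delta,\quad|J|=\ell.
\]
They form one rearrangement class, and we let $\bar c$ be its symmetric decreasing member. Let $X$ be reflected Brownian motion with uniform initial distribution. For $\tau\in[0,T)$ set
\[
F_\tau:=\sum_{j=0}^{N-1}V(X_{\tau+jT})+h\int_0^{NT}1_J(t)V(X_t)\,dt.
\]
Then $\int_0^{NT}c(t)V(X_t)\,dt=\delta^{-1}\int_IF_\tau\,d\tau$. By H\"older's inequality $F\mapsto\log\mathbb Ee^F$ is convex, so
\[
\frac1N\log\langle1,U_{cV}(T,0)^N1\rangle\leq\frac1\delta\int_I\frac1N\log\mathbb Ee^{F_\tau}\,d\tau.
\]
Moving the integral in $F_\tau$ to $(\tau,\tau+NT)$ changes it by a bounded amount. By the Feynman--Kac formula the integrand on the right therefore converges boundedly to $\Gamma(J-\tau)$. Shifts of simple sets are simple. So \eqref{eq:growth} and \eqref{eq:gap} give
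\begin{equation}\label{eq:simple}
-T\lambda(cV)\leq\Gamma(J_*)-\tfrac12\alpha\beta h\qquad\text{whenever }\{c>0\}\text{ is simple},
\end{equation}
for every $\delta$.

As a competitor $c_\delta$ take $I=[0,\delta]$ and a set $J\supseteq I$ with $|J|=\ell$ and $|J\triangle J_*|\leq2\delta$. Its period map is
\[
U_{h1_JV}(T,\delta)\,e^{\delta\Delta+(1+h\delta)V}.
\]
As $\delta\to0$, the first factor converges in norm to the compact operator $U_{h1_{J_*}V}(T,0)$. The second is self-adjoint and converges strongly to $e^V$. So the product converges in norm, and $-T\lambda(c_\delta V)\to\Gamma(J_*)$. By \eqref{eq:simple}, for small $\delta$ no schedule with $\{c>0\}$ simple is a minimiser.
\end{proof}

Without monotonicity of $V$, two values of $c$ suffice for a counterexample. Such schedules are the extreme points of the class defined by pointwise bounds and a prescribed mean, which \cite{BMN} call the classical case.

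\begin{proposition}\label{prop:two-level}
There are $V\in L^\infty(0,1)$ and $\beta>0$ such that for every large $T$ some $T$-periodic $c$ with values $\pm1$ satisfies $\lambda(c^\#V)\geq\lambda(cV)+\beta/T$.
\end{proposition}
\begin{proof}
After rescaling we may work on $(0,4)$. Let $I_j:=(j-1,j)$, and let $V:=K$ on $I_1\cup I_3$ and $V:=-K$ on $I_2\cup I_4$, with $K$ large. The operators $A_\pm:=-\Delta+K\mp V$ have the same lowest eigenvalue $\omega^2$, and $0<\omega\leq\pi/2$. Their normalised ground states satisfy $\phi_-(x)=\phi_+(4-x)$ and are bounded independently of $K$. Set $B_\pm:=A_\pm-\omega^2$.

Let $c$ be symmetric about $T/2$, taking on $(0,T/2)$ the values $+1,-1,+1,-1$ for times $T/4-1,\,1,\,1,\,T/4-1$. By \eqref{eq:symmetric}, and since $e^{-tB_\pm}$ converges in norm to the projection onto $\phi_\pm$,
\[
T\bigl(\lambda(c^\#V)-\lambda(cV)\bigr)\to2\log\frac{\langle\phi_-,e^{-B_+}e^{-B_-}\phi_+\rangle}{\langle\phi_-,\phi_+\rangle}\qquad\text{as }T\to\infty.
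\]
We show that the quotient exceeds $1$. Constants $C$ are independent of $K$.

Write $\phi:=\phi_+$ and $q:=(2K-\omega^2)^{1/2}$. On $I_4$ the function $\phi$ is a multiple of $\cosh q(4-x)$. Hence
\[
\phi(3-y)=\phi(3)\Bigl(\cos\omega y+q\tanh q\,\frac{\sin\omega y}\omega\Bigr)\qquad(0\leq y\leq1).
\]
For large $K$ this gives $\phi\leq C\phi(2)$ on $(2,4)$ and $\phi'(2)\leq\phi(2)$. Solving the equation on $I_2$ we find $\phi(1)\geq\phi(2)(\cosh q-q^{-1}\sinh q)$. So $\phi\leq Ce^{-q}$ on $(2,4)$, and by symmetry $\langle\phi_-,\phi_+\rangle\leq Ce^{-q}$.

Let $d_j:=1_{I_j}\dist(\cdot,\partial I_j)$. We have $\phi=\phi(0)\cos\omega x$ on $I_1$, and $\int_{I_1}\phi^2\to1$ as $K\to\infty$. Hence $\phi_+\geq C^{-1}d_1$ and $\phi_-\geq C^{-1}d_4$. If the potential of $A_\pm$ vanishes on $I_{j+1}$, then
\[
e^{-B_\pm}d_j\geq C^{-1}K^{-3/2}d_{j+1}.
\]
Indeed, after time $1/K$ the solution is at least $e^{-2}P_{1/K}d_j$, and thus at least $C^{-1}K^{-1/2}$ within distance $K^{-1/2}$ of the point $j$. For the remaining time we use the Dirichlet heat kernel of $I_{j+1}$, which is at least $C^{-1}d_{j+1}(x)d_{j+1}(y)$. Applying this three times, and using $e^{-B_-}\phi_-=\phi_-$, we get
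\[
\langle\phi_-,e^{-B_+}e^{-B_-}\phi_+\rangle\geq C^{-1}K^{-9/2}.
\]
For large $K$ this exceeds $Ce^{-q}$.
\end{proof}

\section{Optimal refuges that change their shape}
We now prove Theorem~\ref{thm:shape}. For a long period and a very hostile exterior, the favourable region of a minimiser is at most times close to an optimal stationary refuge. We show that on a long torus two kinds of optimal stationary refuge coexist and are not nested.

Let $M_2:=(\mathbb R/2L\mathbb Z)\times(\mathbb R/2\mathbb Z)$, with coordinates $(x,y)$. For $s>0$ set
\begin{equation}\label{eq:static}
e(s):=\min\Bigl\{\int_{M_2}|\nabla w|^2+s|\{w\neq0\}|\colon w\in H^1(M_2),\ \|w\|_2=1\Bigr\}.
\end{equation}
Both terms are lower semicontinuous under weak convergence in $H^1$, so the minimum is attained. The function $e$ is concave and hence continuous. If $w$ is a minimiser we call $\{w\neq0\}$ an \emph{optimal set}.

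Let $a=a(s):=(\pi^2/s)^{1/3}$ and assume $a<2L$. By a \emph{band} we mean a set $\{|x-x_0|<a/2\}$. It has area $2a$, and its first Dirichlet eigenfunction gives
\[
e(s)\leq e_0(s):=\frac{\pi^2}{a^2}+2sa=\frac{3\pi^2}{a^2}=3sa.
\]

\begin{proposition}\label{prop:coexistence}
There are $L,s,\rho>0$ such that the bands are optimal and the family $\mathcal K$ of all other optimal sets is non-empty. Moreover, for every $E\in\mathcal K$ and every band $S$,
\[
|E|\leq|S|-\rho\qquad\text{and}\qquad|E\setminus S|\geq\rho.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: an inequality on the circle.} Write $[f]:=\frac12\int_0^2f\,dy$, and let $s_1$ be such that $a(s_1)=6/5$. We claim that there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:circle}
e_0(s)\bigl(1-[F^{2/3}]\bigr)\leq\tfrac{19}{20}[F'^2]
\end{equation}
whenever $s\leq s_1$, $F\in H^1(\mathbb R/2\mathbb Z)$, $[F^2]=1$ and $\|F-1\|_\infty\leq\delta$. By Taylor's formula,
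\[
F^{2/3}\geq1+\tfrac13(F^2-1)-\bigl(\tfrac49+C\delta\bigr)(F-1)^2.
\]
By Wirtinger's inequality,
\[
[(F-1)^2]=\frac2{1+[F]}\bigl([F^2]-[F]^2\bigr)\leq\frac2{(2-\delta)\pi^2}[F'^2].
\]
Since $\frac49e_0(s_1)/\pi^2=\frac{25}{27}<\frac{19}{20}$, the claim holds for small $\delta$. Fix $\delta$, and fix $s_0<s_1$ with $e_0(s_0)\leq\delta^2$. From now on $s\in[s_0,s_1]$ and $L\geq3a(s_0)$.

\emph{Step 2: a dichotomy.} Let $w$ be a minimiser, and set $X:=\int w_x^2$ and $Y:=\int w_y^2$. We show that either $\{w\neq0\}$ is a band and $Y=0$, or $Y>\delta^2$.

Let $F(y):=(2\int w(x,y)^2\,dx)^{1/2}$. Then $[F^2]=1$, and $[F'^2]\leq Y$ by the Cauchy--Schwarz inequality. As $F$ takes the value $1$,
\[
\|F-1\|_\infty^2\leq[F'^2]\leq Y\leq e_0(s_1)<21.
\]
Let $\ell(y)$ be the measure of $\{x\colon w(x,y)\neq0\}$. If $0<\ell(y)<2L$, then Poincar\'e's inequality on the components of that set gives
\[
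\int w_x^2\,dx+s\ell\geq\frac{\pi^2F^2}{2\ell^2}+s\ell\geq\tfrac12e_0(s)F^{2/3}.
\]
The bound is trivial if $\ell(y)=0$. It holds strictly if $\ell(y)=2L$, because $2Ls\geq2e_0(s)$ and $F^{2/3}<4$. Integration in $y$ yields
\[
e(s)\geq Y+e_0(s)[F^{2/3}].
\]
If $Y\leq\delta^2$, then \eqref{eq:circle} applies and gives $e(s)\geq e_0(s)+Y/20$. Thus $Y=0$, $F=1$, and equality holds in all the estimates above. This forces $\{w\neq0\}$ to be a band.

\emph{Step 3: coexistence.} For $s=s_0$ we have $Y\leq\delta^2$, so $e(s_0)=e_0(s_0)$. For $s=s_1=125\pi^2/216$ we test \eqref{eq:static} with a disc of radius $3/4$. The first Dirichlet eigenvalue of the unit disc is less than $5.79$, so
\[
e(s_1)\leq\tfrac{16}9\cdot5.79+\tfrac{9\pi}{16}s_1<20.4<\tfrac{25}{12}\pi^2=e_0(s_1).
\]
Let $s$ be the largest point of $[s_0,s_1]$ with $e(s)=e_0(s)$. Then $s<s_1$, and the bands are optimal for $s$.

Take minimisers $w_j$ for parameters decreasing to $s$. Their optimal sets are not bands, so $\int(w_j)_y^2>\delta^2$. A subsequence converges weakly in $H^1$ to a minimiser $w$ for $s$. The sum of the two lower semicontinuous terms in \eqref{eq:static} converges, so each term converges. The convergence is therefore strong, and $\int w_y^2\geq\delta^2$. Hence $\mathcal K\neq\emptyset$.

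\emph{Step 4: the area.} Let $E=\{w\neq0\}\in\mathcal K$, so that $Y>\delta^2$. Let $v$ be one of the two functions $|\sin(\pi x/2L)|\,w$ and $|\cos(\pi x/2L)|\,w$. It vanishes on a circle $\{x=\text{const}\}$. Cut the torus there, compress $v$ in the $x$-direction by a factor $\tau<1$, and extend it by zero. Using the result in \eqref{eq:static} gives
\[
\tau^{-2}\int v_x^2+\int v_y^2+\tau s|E|\int v^2\geq e(s)\int v^2.
\]
Adding the two inequalities we obtain
\[
\tau^{-2}\Bigl(X+\frac{\pi^2}{4L^2}\Bigr)+Y+\tau s|E|\geq e(s)=X+Y+s|E|.
\]
The choice $\tau=1-1/L$ yields $s|E|\leq2X+C/L$ with an absolute constant $C$. As $\delta$ and $s_0$ do not depend on $L$, we may assume $L$ was chosen with $C/L\leq\delta^2$. For a band $S$ we then have
\[
\tfrac32s|S|=e(s)=X+Y+s|E|\geq\tfrac32s|E|+\tfrac12\delta^2.
\]
Thus $|E|\leq|S|-\delta^2/(3s)$.

\emph{Step 5: the sets are not nested.} Suppose that $|E\setminus S|=0$ for some band $S$. Then $X\geq\pi^2/a^2$. Since $a<2L$, we may now dilate $w$ itself in the $x$-direction by any factor near $1$. Minimality gives $s|E|=2X\geq2\pi^2/a^2=s|S|$, which contradicts Step~4.

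By the argument in Step~3, the indicator functions of the optimal sets form a compact subset of $L^1(M_2)$. By Step~4, $\mathcal K$ is a closed part of it. Hence $|E\setminus S|$ has a positive minimum over all $E\in\mathcal K$ and all bands $S$.
\end{proof}

Fix $L$, $s$ and $\rho$ as in the proposition and write $e:=e(s)$. Let
\[
M:=M_2\times(\mathbb R/\varepsilon\mathbb Z)^{d-2}.
\]
We rescale the last $d-2$ variables $z$ to have period $1$. The Dirichlet integral then contains the term $\varepsilon^{-2}|\nabla_zw|^2$, and $|M|=|M_2|$. Subsets of $M_2$ are identified with their products with the remaining torus. For $\gamma>0$ and measurable $\chi\colon M\to[0,1]$ set
\[
\Phi(\chi):=\lambda_0\bigl(-\gamma(1-\chi)\bigr)+s\int_M\chi.
\]
Note that $\Phi(1_E)\leq e$ for every optimal set $E$.

\begin{lemma}\label{lem:hard-limit}
As $\gamma\to\infty$ and $\varepsilon\to0$ we have $\inf\Phi\to e$. Moreover, for every $\eta>0$ there is $\beta>0$ such that, if $\gamma\geq1/\beta$, $\varepsilon\leq\beta$ and $\Phi(\chi)\leq e+\beta$, then $\|\chi-1_E\|_1<\eta$ for some optimal set $E$.
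\end{lemma}
\begin{proof}
Take $\gamma_j\to\infty$, $\varepsilon_j\to0$ and $\chi_j$ with $\limsup\Phi(\chi_j)\leq e$. Let $w_j$ be the normalised ground states. Along a subsequence $w_j\to w$ weakly in $H^1$ and strongly in $L^2$, and $\chi_j\to\chi$ weak$^*$ in $L^\infty$. The limit $w$ does not depend on $z$. Since $\gamma_j\int(1-\chi_j)w_j^2$ is bounded, $\chi=1$ on $E:=\{w\neq0\}$. Hence
\[
e\leq\int|\nabla w|^2+s|E|\leq\int|\nabla w|^2+s\int\chi\leq\liminf\Phi(\chi_j)\leq e.
\]
So $\Phi(\chi_j)\to e$ along the subsequence, $E$ is optimal and $\chi=1_E$. As $0\leq\chi_j\leq1$ and the limit is an indicator function, $\chi_j\to1_E$ in $L^1$. Both assertions follow by contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Write $m=1-\gamma(1-\chi)$ with $\gamma:=1+\kappa$. The constraints in \eqref{eq:P1} become
\[
0\leq\chi\leq1,\qquad\frac1T\int_0^T\!\!\int_M\chi=A,
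\]
where $m_0=1-\gamma(1-A/|M|)$. Fix a band $S$ and a set $E_*\in\mathcal K$, and choose
\[
A:=|S|-\rho/2=\theta|E_*|+(1-\theta)|S|,\qquad\theta\in(0,1).
\]
The schedule with $\chi=1_{E_*}$ for time $\theta T$ and $\chi=1_S$ for the rest of the year is admissible. Apply Lemma~\ref{lem:long-period}(ii) to it, and Lemma~\ref{lem:long-period}(i) to a minimiser $\chi$. We find $T_0=T_0(\gamma,\varepsilon)$ such that
\begin{equation}\label{eq:average}
\frac1T\int_0^T\Phi(\chi(\cdot,t))\,dt\leq e+\frac1\gamma\qquad\text{for }T\geq T_0.
\end{equation}

Choose $\eta>0$ with $\eta(1+|M|)<\rho/2$, and take $\beta$ from Lemma~\ref{lem:hard-limit}. By that lemma we can fix $\varepsilon\leq\beta$ and $\gamma_0\geq1/\beta$ such that
\[
e+\frac1\gamma-\inf\Phi\leq\eta\beta\qquad\text{for all }\gamma\geq\gamma_0.
\]
By \eqref{eq:average} and Markov's inequality, the times with $\Phi(\chi(\cdot,t))>e+\beta$ have measure at most $\eta T$. At all other times $\chi(\cdot,t)$ is within $\eta$ in $L^1$ of the indicator function of a band or of a member of $\mathcal K$. Let $J_1$ and $J_2$ be the corresponding sets of times.

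If $|J_1|=0$, then $A\leq|S|-\rho+\eta+\eta|M|$. If $|J_2|=0$, then $A\geq|S|-\eta-\eta|M|$. Both contradict $A=|S|-\rho/2$. So $J_1$ and $J_2$ have positive measure. For $t_1\in J_1$ and $t_2\in J_2$, Proposition~\ref{prop:coexistence} gives
\[
\int_M\bigl(\chi(\cdot,t_1)-\chi(\cdot,t_2)\bigr)^\pm\geq\rho-2\eta>0
\]
for both signs. This is the first assertion. Finally, $m^\#$ is admissible and its time slices are ordered. So it is not a minimiser, and $\lambda(m)<\lambda(m^\#)$.
\end{proof}

\begin{remark}
Three cases are not settled here: \eqref{eq:P1} in dimension one, \eqref{eq:P1} on a torus with equal periods, and \eqref{eq:P2} when $V$ is monotone and $\bar c$ takes only two values. In the last case, if $\bar c\geq0$ and $T\geq1$, Theorem~\ref{thm:positive} shows that splitting the season can gain at most $3T^{-1}e^{-\pi^2T/4}$.
\end{remark}

\end{document}
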